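\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Brox Diffusion and Sinai Localization of Domain Walls\\
for the Stochastic Allen--Cahn Equation in a Random Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Allen--Cahn equation driven by weak space-time white noise and a weak static white-noise field. We prove that the position of a domain wall converges to Brox's diffusion on the scale where the disorder is first felt. At much later times, which may be almost exponentially long in the inverse temperature, the wall obeys Sinai's $(\log t)^2$ law with an explicit constant.

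The proof conditions the Gibbs measure on the phase of the wall. This gives a scale function in which the averaged drift cancels to all orders, so that the disorder may be smaller than the temperature by any fixed power.
\end{abstract}

\section{Introduction}

This paper concerns the motion of a domain wall under the equation
\begin{equation}\label{eq:ac}
\partial_t u=\partial_{xx}u+u-u^3+\delta\,\eta(x)+\sqrt{2\e}\,\xi(t,x),
\end{equation}
which is the Langevin dynamics of the random-field Ginzburg--Landau model at temperature $\e$. Here $\xi$ is space-time white noise and $\eta=W'$ is an independent white noise in space that does not change in time. For $\delta=\e=0$ the walls $\tanh((x-\G)/\sqrt2)$ form a stable family of equilibria.

The field adds approximately $2\delta W(\G)$ to the energy of a wall at $\G$. A formal projection onto the family of walls therefore gives
\begin{equation}\label{eq:formal}
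d\G=-\frac{2\delta}{m_\infty}W'(\G)\,dt+\sqrt{\frac{2\e}{m_\infty}}\,dB_t,
\qquad m_\infty=\frac{2\sqrt2}{3}.
\end{equation}
This is the diffusion in a Brownian potential studied by Brox \cite{Brox}, the continuum counterpart of Sinai's walk \cite{Sinai}. Our aim is to derive its two main predictions from \eqref{eq:ac}. We show that the wall converges to Brox's diffusion on the length scale $\e^2/\delta^2$ and the time scale $\e^3/\delta^4$. We also show that at much larger times $t$ it sits at the bottom of a specific valley of $W$, at a distance of order $(\e\log t/\delta)^2$ from its starting point.

\paragraph{Homogeneous media}
For $\delta=0$, the Brownian motion of the wall was established by Funaki \cite{Funaki} and by Brassesco, De Masi and Presutti \cite{BDP}. The drift caused by a boundary was identified in \cite{BBB}. More recently, Xu, Zhao and Zhou \cite{XZZ} extended Funaki's theorem to the full range of polynomial scalings by constructing a hierarchy of correctors.

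\paragraph{Random media}
Thermally activated wall motion in a random field has a long history in physics \cite{GF,Villain}. The identification of walls with Sinai walkers underlies the theory of Fisher, Le Doussal and Monthus \cite{FLM}. For an Ising chain with a single wall this identification is immediate, since the wall has no internal degrees of freedom, and Sinai's walk in weak disorder is known to converge to Brox's diffusion \cite{Seignourel}. For diffuse interfaces there are results on equilibrium states \cite{COPV} and on fronts that cross a random medium with positive speed \cite{NR}. We are not aware of an earlier derivation of either the Brox limit or the $(\log t)^2$ law for the wall of \eqref{eq:ac}.

\paragraph{Obstructions}
We fix the phase $\G$ by requiring the deviation from the wall to be orthogonal to the translational mode, and we obtain its equation from It\^o's formula. This device has been used for instance in \cite{ABK,HH}. The deviation is of size $\sqrt\e$, and its square produces a drift of size $\e$. On a length scale $R$, however, a drift of size $\e/R$ already changes the limit. Since $R$ can be any power of $1/\e$, an expansion of fixed order is not sufficient. Nor can the disorder be removed by a change of measure, because $\eta$ is not square integrable. In the localized regime, errors must in addition be controlled for times that exceed every power of $1/\e$.

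We therefore do not expand the drift. We use its exact average under the Gibbs measure conditioned on $\G$, which is the effective dynamics of Legoll and Leli\`evre \cite{LL}; see also \cite{LLO}. Near the wall the conditioned measures turn out to be uniformly log-concave. This identifies the free energy of the phase as $2\delta W$ up to a small error. It also controls the fluctuating part of the drift, through a Feynman--Kac bound as in \cite{Lezaud}. An asymptotic coupling in the style of \cite{Hairer,Mattingly} transfers these equilibrium estimates to deterministic initial data. The coupling acts almost entirely on the translational mode, so its cost is not proportional to the length of the interval. The use of Dirichlet forms to prove localization goes back to \cite{Mathieu,BF}.

\paragraph{Outlook}
We treat a single wall on a finite interval that is much longer than the region it explores, and we require the length scale to lie between two powers of $1/\e$. We do not treat the whole line or the coarsening of many walls predicted in \cite{FLM}. Our restriction $\log t\le\e^{\kappa-1}$, with $\kappa>0$ arbitrarily small, is close to the natural limit of a single-wall description, because new walls nucleate when $\log t$ is of order $1/\e$ \cite{FJL}.

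\paragraph{Organization}
The two theorems are stated in \S\ref{sec:mr}. In \S\ref{sec:stab} we show that the wall keeps its shape. The conditioned Gibbs measures and the coupling are studied in \S\ref{sec:gibbs}. We obtain the diffusion limit in \S\ref{sec:brox} and localization in \S\ref{sec:sinai}.

\section{Main results}\label{sec:mr}

\subsection{Formal setup}

We pose \eqref{eq:ac} on $(-L,L)$ with the antiperiodic condition $u(x+2L)=-u(x)$, which forces the presence of a wall. All function spaces consist of antiperiodic functions, and $\ip{\cdot,\cdot}$ and $\nrm{\cdot}$ refer to $L^2(-L,L)$. Solutions are understood in the mild sense and take values in the space $\mathcal C$ of continuous functions.

The parameters $\delta$ and $L$ depend on $\e$, and all limits refer to $\e\downarrow0$. A further parameter $h=h(\e)$ is the height of the relevant energy barriers in units of the temperature. The associated length is
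\begin{equation}
R=\Big(\frac{\e h}{2\delta}\Big)^2 .
\end{equation}
\begin{itemize}
\item[(HSc)] We have $L/R\to\infty$, and there is $0<\kappa<\frac12$ for which
\[
1\le h\le\e^{\kappa-1},\qquad \e^{-\kappa}\le R\le\e^{-1/\kappa},\qquad L\le\e^{-\kappa/4}R .
\]
\item[(HEn)] We have $\eta=W'$ on $(-L,L)$ with $W(x)=\sqrt R\,w(x/R)$, where $w$ is a two-sided standard Brownian motion that is independent of $\xi$.
\end{itemize}
The process $W$ is itself a standard Brownian motion, so (HEn) merely places the environments for different $\e$ on one probability space.

For large $L$, the deterministic equation has the antiperiodic equilibrium
\[
\Phi(x)=\sqrt{\frac{2k^2}{1+k^2}}\;\mathrm{sn}\Big(\frac{x}{\sqrt{1+k^2}},k\Big),
\qquad L=\sqrt{1+k^2}\,K(k),
\]
where $K$ is the complete elliptic integral of the first kind. It converges to $\tanh(x/\sqrt2)$ as $L\to\infty$, and $m:=\nrm{\Phi'}^2\to m_\infty$. Uniformly in $L$ we have
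\begin{equation}\label{eq:decay}
|\Phi(x)-\mathrm{sign}(x)|+|\Phi'(x)|+|\Phi''(x)|+|\Phi'''(x)|\le Ce^{-|x|},\qquad |x|\le L .
\end{equation}

Write $\Phi_x=\Phi(\cdot-x)$. If $\nrm{u-\Phi_x}_\infty$ is below a small constant that does not depend on $L$, the implicit function theorem gives a unique $\G=\G(u)$ near $x$ with $\ip{u,\Phi'_\G}=0$. The deviation $v=u-\Phi_\G$ then satisfies
\begin{equation}\label{eq:phase}
\ip{v,\Phi'_\G}=0,\qquad |\G-x|+\nrm{v}_\infty\le C\nrm{u-\Phi_x}_\infty .
\end{equation}
The phase is defined modulo $4L$. Along a solution we write $\G(t)$ for its continuous lift and $v(t)$ for the deviation.

\subsection{Diffusion limit}

Given $w$ and an independent Brownian motion $B$, set
\begin{equation}\label{eq:brox}
s_w(y)=\int_0^ye^{w(z)}dz,\qquad
T_w(a)=\int_0^ae^{-2w(s_w^{-1}(B_s))}ds,\qquad
X^w=s_w^{-1}\circ B\circ T_w^{-1}.
\end{equation}
The process $X^w$ is Brox's diffusion, with generator $\frac12e^{w}\partial_y(e^{-w}\partial_y)$. It is defined for all times, for almost every $w$ \cite{Brox}.

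\begin{thm}[see \S\ref{sec:brox}]\label{thm:brox}
Assume (HSc) and (HEn) with $h=1$. Take $u(0)=\Phi$ and write
\[
R=\frac{\e^2}{4\delta^2},\qquad t_\e=\frac{m_\infty R^2}{2\e}=\frac{\sqrt2\,\e^3}{48\,\delta^4}.
\]
Fix $T>0$. Then the phase is defined on $[0,Tt_\e]$ with probability tending to one, and $\sup_{t\le Tt_\e}\nrm{v(t)}_\infty\to0$ in probability. For every bounded continuous $F:C([0,T])\to\mathbb R$ we have
\[
E\big[F\big(R^{-1}\G(t_\e\,\cdot)\big)\,\big|\,w\big]\to E\big[F(X^w)\,\big|\,w\big]
\qquad\text{in probability}.
\]
\end{thm}

\subsection{Localization}

A point $y$ is a $1$-minimum of $w$ if it minimizes $w$ on an interval $[y_-,y_+]\ni y$ with $w(y_\pm)\ge w(y)+1$. The $1$-maxima of $w$ are the $1$-minima of $-w$. Almost surely, these points form a discrete alternating sequence that is unbounded in both directions \cite{NP}. Let $p_-<0<p_+$ be the $1$-maxima adjacent to the origin, and let $b=b(w)$ be the $1$-minimum between them.

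\begin{thm}[see \S\ref{sec:sinai}]\label{thm:sinai}
Assume (HSc) and (HEn) with $h/\log(1/\e)\to\infty$. Take $u(0)=\Phi$ and $t=e^h$. Then the phase is defined on $[0,t]$ with probability tending to one, and
\[
\sup_{s\le t}\nrm{v(s)}_\infty\to0,\qquad
\Big(\frac{2\delta}{\e\log t}\Big)^2\G(t)\to b(w)\qquad\text{in probability}.
\]
\end{thm}

In particular, the rescaled position converges in law to the distribution of $b$. By \cite{Kesten}, this distribution has the density $\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2\pi^2|y|/8}$. Note that Theorem \ref{thm:sinai} allows the disorder $\delta$ to be either much smaller or much larger than the temperature $\e$.

\section{Stability of the wall}\label{sec:stab}

We assume (HSc) and (HEn) from now on, and take $\e$ sufficiently small. We set
\[
\Lambda=\log(1/\e),\qquad t_*=\Lambda^2,\qquad r^2=\e^{1-\kappa/4}h .
\]
It follows directly from (HSc) that
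\begin{equation}\label{eq:par}
\e\le r^2\le\e^{3\kappa/4},\quad
\delta\le\e^{3\kappa/4}r^2,\quad
\frac{\delta^2L}{\e}\le\e^{3\kappa/4}h,\quad
\frac{r^4}{\e}\le\e^{\kappa/2}h,\quad
\frac{r^2L}{R}\le\e^{\kappa/2}.
\end{equation}
A quantity is called \emph{negligible} if it is bounded by $\exp(-\e^{-c}h)$ for some $c>0$. The symbol $\n$ stands for a negligible quantity that may change from line to line. Such quantities remain negligible after taking a square root or multiplying by $\e^{-C}e^{Ch}$.

With probability tending to one, the environment satisfies
\begin{equation}\label{eq:env}
\sup_{x,y\in[-L,L],\,|x-y|\le1}|W(x)-W(y)|\le\Lambda,\qquad \nrm{\eta}^2_{H^{-1}}\le\Lambda L .
\end{equation}
The first bound follows from Gaussian tails and the second from $E\nrm{\eta}_{H^{-1}}^2\le CL$. We fix such an environment, and probabilities refer to $\xi$ unless stated otherwise. Constants $C$ and $c$ do not depend on $\e$ or on the environment. We work in the tubes
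\[
\T=\{u:\nrm{v}_\infty<r\},\qquad \T_0=\{u:\nrm{v}_\infty<r/2\}.
\]

\begin{prop}\label{prp:stab}
Let $u(0)\in\T$. Outside an event whose probability is negligible uniformly in $u(0)$, the following holds for all $0\le t\le\e^{-4/\kappa}e^h$.
\begin{itemize}
\item[(i)] The phase is defined, $\nrm{v(t)}_\infty\le Cr$, and $|\G(t+s)-\G(t)|\le Cr$ for $0\le s\le2t_*$.
\item[(ii)] If $t\ge t_*$, then $u(t)\in\T_0$.
\end{itemize}
The same is true if the term $\delta\eta$ is removed from \eqref{eq:ac}.
\end{prop}

\subsection{Semigroup bounds}

Fix $x$ and write $\mathcal L=\partial_{xx}-2+V$ with $V=3(1-\Phi_x^2)$ for the linearization at $\Phi_x$. Let $S(t)$ and $S_0(t)$ be the semigroups generated by $\mathcal L$ and $\partial_{xx}-2$, and let $\Pi$ be the orthogonal projection onto $\Phi_x'$.

\begin{lem}\label{lem:sg}
We have $\nrm{S(t)-\Pi}_{L^\infty\to L^\infty}\le Ce^{-t/2}$ for all $t\ge0$.
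\end{lem}
\begin{proof}
The Lam\'e operator $-\mathcal L$ has the antiperiodic eigenfunctions $\mathrm{cn}\,\mathrm{dn}$ and $\mathrm{sn}\,\mathrm{dn}$, with eigenvalues $0$ and $3k^2/(1+k^2)>1$. Each has one zero per period, so these are the two lowest antiperiodic eigenvalues. The spectral theorem and the embedding $H^1\subset L^\infty$ give
\[
\nrm{(I-\Pi)S(t)}_{L^2\to L^\infty}\le C(1+t^{-1/2})e^{-t}.
\]
By \eqref{eq:decay}, we have $\nrm V\le C$ and $\Pi$ is bounded on $L^\infty$. It remains to apply $I-\Pi$ to the identity $S(t)=S_0(t)+\int_0^tS(t-s)VS_0(s)\,ds$.
\end{proof}

\begin{lem}\label{lem:block}
There is $M>0$ with the following property. Let $u(0)\in\T$ have phase $x$, and write $z=u-\Phi_x$. Outside an event of negligible probability we have $\nrm{z}_\infty<Mr$ on $[0,3t_*]$ and $\nrm{z}_\infty\le Cr\Lambda^{-2}$ on $[t_*,3t_*]$.
\end{lem}
\begin{proof}
Set $N(z)=-3\Phi_xz^2-z^3$ and
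\[
Z(t)=\delta\int_0^tS_0(s)\eta\,ds+\sqrt{2\e}\int_0^tS_0(t-s)\,\xi(ds).
\]
Then
\[
z(t)=S(t)z(0)+Z(t)+\int_0^tS(t-s)\big[VZ(s)+N(z(s))\big]\,ds .
\]
Integration by parts and \eqref{eq:env} give $\nrm{S_0(s)\eta}_\infty\le C\Lambda(1+s^{-1/2})e^{-2s}$. The first term of $Z$ is hence at most $C\delta\Lambda$. The stochastic integral is a Gaussian field with bounded variance, whose increments have variance at most $C(|t-t'|^{1/2}+|y-y'|)$. Borell's inequality on unit squares yields
\[
P\Big(\sup_{t\le3t_*}\nrm{Z(t)}_\infty>r\Lambda^{-4}\Big)\le CLt_*\exp\Big(-\frac{cr^2}{\e\Lambda^8}\Big)\le\n .
\]
Outside this event we use $\Pi z(0)=0$ and Lemma \ref{lem:sg}. As long as $\nrm z_\infty\le Mr$, they give
\[
\nrm{z(t)}_\infty\le Cre^{-t/2}+Cr\Lambda^{-2}+CM^2r^2\Lambda^2 .
\]
Both claims follow by continuity if $M$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:stab}]
By \eqref{eq:phase}, the event in Lemma \ref{lem:block} implies that $u(t)\in\T_0$ on $[t_*,3t_*]$. We can therefore apply the lemma at successive multiples of $t_*$, using the Markov property and a union bound.
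\end{proof}

\subsection{The phase equation}

Write $J=m-\ip{v,\Phi''_\G}$ for the derivative of $x\mapsto\ip{u,\Phi_x'}$ at $x=\G$. Implicit differentiation shows that the $L^2$-gradient of the phase is $\nabla\G=-\Phi'_\G/J$, and that its divergence is $-mJ^{-3}\ip{v,\Phi'''_\G}$. Locally, $\G$ is a smooth function on $H^{-2}$, where $u$ is a semimartingale. Since $\mathcal L\Phi'=0$, It\^o's formula gives
\begin{equation}\label{eq:sde}
d\G=\beta(u)\,dt+\sqrt{2\e}\,\ip{\nabla\G,\xi(dt)},
\end{equation}
with
\[
\beta=J^{-1}\ip{\Phi_\G',\,3\Phi_\G v^2+v^3-\delta\eta}-\e mJ^{-3}\ip{v,\Phi'''_\G}.
\]
By \eqref{eq:decay}, \eqref{eq:par} and \eqref{eq:env}, on $\T$ we have
\begin{equation}\label{eq:beta}
|\beta|\le Cr^2,\qquad \nrm{\nabla\G}^2=m^{-1}+O(r).
\end{equation}

\section{Structure of the Gibbs measure}\label{sec:gibbs}

Let $\gamma$ be the centered Gaussian measure on $\mathcal C$ with covariance $\e(1-\partial_{xx})^{-1}$, and let
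\[
\mu(du)\propto\exp\Big(-\frac1\e\int_{-L}^L\Big[\frac{(1-u^2)^2}{4}-\frac{u^2}{2}\Big]dx+\frac\delta\e\ip{\eta,u}\Big)\gamma(du).
\]
Here $\ip{\eta,u}$ is the measurable linear functional associated with $\eta\in H^{-1}$. We use the standard fact that \eqref{eq:ac} is reversible with respect to $\mu$, and that its Dirichlet form is the closure of
\[
\E(g)=\e\int\nrm{\nabla g}^2d\mu
\]
from smooth cylindrical functions \cite{DaPrato,DZ}. A shift by $\delta(1-\partial_{xx})^{-1}\eta\in H^1$ reduces this to the usual case of a cubic nonlinearity with continuous coefficients. We write $P_u$ for the law of the solution that starts at $u$, and $P_\mu$ for the stationary law.

The Kac--Rice formula for the process $x\mapsto\ip{u,\Phi'_x}$ disintegrates $\mu$ on $\T$ as $\int\mu_x\,dx$, where
\begin{equation}\label{eq:fiber}
\mu_x(du)=c_\e\,\mathbf 1_{\{\nrm{u-\Phi_x}_\infty<r\}}\,J(u)\,\frac{d\mu}{d\gamma}(u)\,\gamma\big(du\,\big|\,\ip{u,\Phi_x'}=0\big)
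\end{equation}
and $c_\e$ does not depend on $x$. The mass $\rho(x)$ of $\mu_x$ is the density of the phase. We write $\mathbf E_x$ and $\Var_x$ for the mean and variance under $\mu_x/\rho(x)$.

The first result of this section describes these conditioned measures. The second reduces estimates for a given initial state to estimates for the stationary process.

\begin{prop}\label{prp:gibbs}
There are sets $\mathcal G_\e$ of environments, with probability tending to one, on which \eqref{eq:env} and the following statements hold.
\begin{itemize}
\item[(i)] For $g$ in the domain of $\E$ and almost every $x$, we have $\Var_x(g)\le C\e\,\mathbf E_x\nrm{\nabla g}^2$.
\item[(ii)] There is a positive $C^1$-function $A$ with
\[
A(x)=\rho(x)\big(\mathbf E_x\nrm{\nabla\G}^2+O(\n)\big),\qquad \e|A'|\le Cr^2A,
\]
for which the centered drift $\tilde\beta=\beta-\e\,(A'/A)(\G)\,\nrm{\nabla\G}^2$ satisfies
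\[
|\tilde\beta|\le Cr^2\ \text{ on }\T,\qquad |\mathbf E_x\tilde\beta|\le\n .
\]
\item[(iii)] For $|x|\le L/2$ we have
$\big|\log\big(\rho(x)/\rho(0)\big)+h\,w(x/R)\big|\le\e^{\kappa/5}h$.
\end{itemize}
\end{prop}

\begin{prop}\label{prp:transfer}
Fix an environment in $\mathcal G_\e$. Let $u_0\in\T$ have phase $x$, and write $Q_x=\{u\in\T_0:|\G-x|\le1\}$. Then for every measurable set $\mathcal A$ of paths we have
\[
P_{u_0}\big(u(2t_*+\cdot)\in\mathcal A\big)\le\n+e^{H}\Big(\frac{P_\mu\big(u(0)\in Q_x,\ u\in\mathcal A\big)}{\rho(x)}\Big)^{1/2},
\]
where $H=C\big(\Lambda+\Lambda^2\e^{\kappa/2}h\big)$.
\end{prop}

\subsection{Convexity}

A superscript $0$ indicates that the term $\delta\eta$ has been removed, with $r$ and $L$ unchanged. The measure $\mu^0$ is translation invariant, so $\rho^0$ is constant.

\begin{lem}\label{lem:bl}
For smooth cylindrical $g$ we have $\Var_x(g)\le C\e\,\mathbf E_x\nrm{\nabla g}_{H^{-1}}^2$. In addition, the functional $\ell_x=\frac\delta\e\big(\ip{\eta,u}-\mathbf E^0_x\ip{\eta,u}\big)$ satisfies
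\begin{equation}\label{eq:herbst}
0\le\log\mathbf E_x^0e^{\vartheta\ell_x}\le C\vartheta^2\Lambda\e^{3\kappa/4}h,\qquad\vartheta\in\mathbb R .
\end{equation}
\end{lem}
\begin{proof}
The measure \eqref{eq:fiber} lives on a convex subset of the hyperplane orthogonal to $\Phi'_x$. On this set $J$ is affine and positive, hence log-concave. For $\psi\perp\Phi_x'$, the spectral gap of $\mathcal L$ and the bound $\nrm{u-\Phi_x}_\infty<r$ give
\[
\int\big[\psi'^2+(3u^2-1)\psi^2\big]\ge c\nrm{\psi}_{H^1}^2 .
\]
The left-hand side is the Hessian of the energy. The Brascamp--Lieb inequality \cite{BL} states that $\Var(g)\le E\ip{\nabla g,(\nabla^2U)^{-1}\nabla g}$ for a density $e^{-U}$ with $U$ strictly convex on a convex set. We apply it to Fourier truncations of \eqref{eq:fiber} and pass to the limit, which proves the first claim.

The Hessian does not change under a linear tilt. The second derivative of $\vartheta\mapsto\log\mathbf E^0_xe^{\vartheta\ell_x}$ is a variance under such a tilt, so it is at most $C\delta^2\nrm\eta_{H^{-1}}^2/\e$. This function and its first derivative vanish at zero. Hence \eqref{eq:herbst} follows from \eqref{eq:par} and \eqref{eq:env}.
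\end{proof}

\begin{lem}\label{lem:tail}
The set $\mathcal N=\T\setminus\T_0$ satisfies $\mathbf E_x\mathbf 1_{\mathcal N}\le\n$ for all $x$.
\end{lem}
\begin{proof}
Proposition \ref{prp:stab} and reversibility give
\[
(1-\n)\mu^0(\mathcal N)\le P^0_{\mu^0}\big(u(0)\in\mathcal N,\,u(t_*)\in\T_0\big)
=P^0_{\mu^0}\big(u(0)\in\T_0,\,u(t_*)\in\mathcal N\big)\le\n\,\mu^0(\T).
\]
By translation invariance, $\mathbf E_x^0\mathbf 1_{\mathcal N}\le\n$ for every $x$. Since $\mathbf E_x\mathbf 1_{\mathcal N}=\mathbf E^0_x[\mathbf 1_{\mathcal N}e^{\ell_x}]/\mathbf E_x^0e^{\ell_x}$, the claim follows from Cauchy--Schwarz and \eqref{eq:herbst}.
\end{proof}

\subsection{The effective potential}

Write $\partial_*$ for the derivative along the vector field $\nabla\G$, which takes values in $H^1$. By the formula for $\beta$, the divergence of this field with respect to $\mu$ is $\beta/\e$. Let $G$ be a Lipschitz function on $\mathcal C$ that vanishes outside $\T$. Gaussian integration by parts, applied to $G\,\psi(\G)$ for test functions $\psi$, yields
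\begin{equation}\label{eq:ibp}
\e\frac{d}{dx}\int G\,\nrm{\nabla\G}^2d\mu_x=\int\big(\e\,\partial_*G+\beta G\big)\,d\mu_x
\end{equation}
in the sense of distributions. We use this with the cut-off
\[
\chi(u)=\min\big\{1,\,2-2\nrm v_\infty/r\big\}\ \text{ on }\T,\qquad\chi=0\ \text{ elsewhere}.
\]
It equals one on $\T_0$ and satisfies $|\partial_*\chi|\le Cr^{-1}\mathbf 1_{\mathcal N}$ almost everywhere.

\begin{proof}[Proof of Proposition \ref{prp:gibbs}]
Item (i) follows from Lemma \ref{lem:bl} by approximation. For (ii) we define
\[
A(x)=\int\chi\,\nrm{\nabla\G}^2d\mu_x .
\]
After a translation of $u$, the integrals in \eqref{eq:ibp} with $G=\chi$ depend on $x$ only through $\eta(\cdot+x)\in H^{-1}$. They are therefore continuous, and $A$ is of class $C^1$. Lemma \ref{lem:tail} and \eqref{eq:ibp} give
\[
A/\rho=\mathbf E_x\nrm{\nabla\G}^2+O(\n),\qquad \e A'/\rho=\mathbf E_x\beta+O(\n).
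\]
Together with \eqref{eq:beta}, these identities imply (ii).

For (iii), let $|x|<L$. The function $q_x=\mathbf E^0_xu-\mathrm{sign}(\cdot-x)$ on $(-L,L)$ is deterministic, and $\nrm{q_x}\le C+r\sqrt{2L}$. By \eqref{eq:fiber}, for almost every environment we have
\[
\log\frac{\rho(x)}{\rho^0}
=\frac\delta\e\Big(W(L)+W(-L)-2W(x)+\int_{-L}^Lq_x\,dW\Big)+\log\mathbf E_x^0e^{\ell_x}.
\]
Let $\mathcal G_\e$ be the set on which \eqref{eq:env} holds and on which, for all $x\in\e\mathbb Z\cap(-L,L)$, this identity holds with $|\int q_x\,dW|\le\Lambda\nrm{q_x}$. The grid has polynomially many points, so the probability of $\mathcal G_\e$ tends to one.

Since $2\delta/\e=h/\sqrt R$, the bounds \eqref{eq:par} and \eqref{eq:herbst} prove (iii) on the grid, with the error $C\Lambda\e^{\kappa/4}h$. Between neighboring grid points, $\log\rho$ changes by at most $Cr$ in view of (ii), and $h\,w(x/R)$ changes by at most $h\Lambda/\sqrt R$. This completes the proof.
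\end{proof}

\subsection{Coupling to equilibrium}

\begin{proof}[Proof of Proposition \ref{prp:transfer}]
Let $\pi$ be the measure $\mu$ conditioned on $\{u\in\T:|\G-x|\le\e\}$. By Proposition \ref{prp:gibbs}(ii), this set has measure at least $c\e\rho(x)$. Let $\tilde u(0)$ have law $\pi$ and be independent of $\xi$. Let $\tilde u$ solve \eqref{eq:ac} with the same noise as $u$ and an additional drift $g$. In the notation of Lemma \ref{lem:block}, the difference $y=u-\tilde u$ satisfies
\[
\partial_ty=\mathcal Ly+N(z)-N(z-y)-g .
\]
We set $g=0$ from the first time that $\nrm z_\infty=Mr$. Before that time we choose it as follows.

On $[0,t_*]$ we take $g=\Pi y$. The semigroup generated by $\mathcal L-\Pi$ is $S(t)-\Pi+e^{-t}\Pi$, which decays like $e^{-t/2}$ on $L^\infty$. Since $\nrm{y(0)}_\infty\le Cr$ and $|N(z)-N(z-y)|\le C(|z|+|y|)|y|$, Gronwall's lemma gives $\nrm{y(t)}_\infty\le Cre^{-t/4}$. Furthermore,
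\[
\ip{y(0),\Phi_x'}=O(\e),\qquad \frac{d}{dt}\ip{y,\Phi'_x}=-\ip{y,\Phi_x'}+O(r^2),
\]
so that $\nrm g\le Cr^2$.

On $[t_*,t_*+1]$ we write $\bar y(t)=e^{(t-t_*)\partial_{xx}}y(t_*)$ and take
\[
g=(u-u^3)-(\tilde u-\tilde u^3)+\bar y .
\]
Then $y(t)=(t_*+1-t)\bar y(t)$ and $\nrm g\le C\sqrt Le^{-t_*/4}\le r^2$. Afterwards we take $g=0$. By Lemma \ref{lem:block}, outside an event of negligible probability we have $\tilde u=u$ from time $t_*+1$ onwards.

In all cases $\e^{-1}\int\nrm g^2dt\le C\Lambda^2r^4/\e$. Girsanov's theorem and Cauchy--Schwarz hence give
\[
P\big(\tilde u(2t_*+\cdot)\in\mathcal A\big)\le e^{C\Lambda^2r^4/\e}\,P_\pi\big(u(2t_*+\cdot)\in\mathcal A\big)^{1/2}.
\]
By Proposition \ref{prp:stab} we have $P_\pi(u(2t_*)\notin Q_x)\le\n$. Since $\pi\le\mu/(c\e\rho(x))$ and $\mu$ is invariant, we find
\[
P_\pi\big(u(2t_*+\cdot)\in\mathcal A\big)\le\n+\frac{P_\mu\big(u(0)\in Q_x,\ u\in\mathcal A\big)}{c\e\rho(x)} .
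\]
The result follows from \eqref{eq:par}.
\end{proof}

\subsection{The killed process}

We close this section by recording two standard consequences of reversibility. Let $D\subset\T_0$ be open, with exit time $\tau_D$. Let $\mathcal F_D$ be the set of functions in the domain of $\E$ that vanish almost everywhere outside $D$. For bounded $G$, the Feynman--Kac formula gives
\begin{equation}\label{eq:fk}
E_\mu\Big[e^{\int_0^tG(u)ds};\tau_D>t\Big]\le\mu(D)\exp\Big(t\sup_{g\in\mathcal F_D,\ \int g^2d\mu=1}\Big\{\int Gg^2d\mu-\E(g)\Big\}\Big).
\end{equation}
Next, suppose that two sets $U_1,U_2$ satisfy $\int_{U_i}g^2d\mu\le K_i\E(g)$ for all $g\in\mathcal F_D$. Cauchy--Schwarz for the Green operator then gives
\begin{equation}\label{eq:green}
E_\mu\Big[\mathbf 1_{U_1}(u(0))\int_0^{\tau_D}\mathbf 1_{U_2}(u)\,ds\Big]\le\big(K_1\mu(U_1)\,K_2\mu(U_2)\big)^{1/2}.
\end{equation}
Both bounds follow from the spectral theorem, by killing the process at a finite rate outside $D$ and letting this rate tend to infinity.

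\section{Convergence to the Brox diffusion}\label{sec:brox}

In this section we take $h=1$. We fix $w$ and let $\e\downarrow0$ through values for which the environment belongs to $\mathcal G_\e$. This suffices, because the probability of $\mathcal G_\e$ tends to one. Fix $\lambda>1$ and define
\[
D=\{u\in\T_0:|\G|<\lambda R\},\qquad s_\e(x)=\int_0^x\frac{A(0)}{A(y)}\,dy .
\]
Constants may now depend on $w$, $\lambda$ and $T$. By Proposition \ref{prp:gibbs} and \eqref{eq:beta},
\begin{equation}\label{eq:scale}
s_\e'(Ry)\to e^{w(y)}\qquad\text{uniformly for }|y|\le\lambda .
\end{equation}
Since $s_\e''=-s_\e'A'/A$, the phase equation \eqref{eq:sde} becomes
\begin{equation}\label{eq:ito}
ds_\e(\G)=s_\e'(\G)\tilde\beta\,dt+\sqrt{2\e}\,s_\e'(\G)\ip{\nabla\G,\xi(dt)} .
\end{equation}
The remaining drift does not contribute on the scale $R$.

\begin{lem}\label{lem:drift}
For $\alpha>0$, let $\mathcal A_\alpha$ be the set of paths for which
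\[
\Big|\int_0^ts_\e'(\G)\tilde\beta\,ds\Big|>\alpha R\qquad\text{for some }t<\tau_D\wedge Tt_\e .
\]
Then $P_\Phi\big(u(2t_*+\cdot)\in\mathcal A_\alpha\big)\to0$.
\end{lem}
\begin{proof}
Pick $g\in\mathcal F_D$ with $\int g^2d\mu=1$ and write $\bar g=\mathbf E_xg$. By Proposition \ref{prp:gibbs}(ii),
\[
\big|\mathbf E_x[\tilde\beta g^2]\big|
\le\bar g^2|\mathbf E_x\tilde\beta|+Cr^2\,\mathbf E_x|g^2-\bar g^2|
\le\n\,\mathbf E_xg^2+Cr^2\big(\Var_x(g)\,\mathbf E_xg^2\big)^{1/2}.
\]
Take $G=\pm\vartheta s_\e'(\G)\tilde\beta\,\mathbf 1_D$ with $\vartheta=\e^{-1/4}/R$. Integrating against $\rho(x)dx$ and using Proposition \ref{prp:gibbs}(i), we obtain
\[
\int Gg^2d\mu-\E(g)\le\n+C\vartheta r^2\E(g)^{1/2}-\E(g)\le\n+C\vartheta^2r^4 .
\]
We have $t_\e\vartheta^2r^4\le C\e^{(1-\kappa)/2}$ and $\mu(D)\le CR\rho(0)$. For each $t\le Tt_\e$, the bound \eqref{eq:fk} and Chebyshev's inequality therefore give
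\[
P_\mu\Big(\Big|\int_0^ts'_\e(\G)\tilde\beta\,ds\Big|>\frac{\alpha R}{2},\ \tau_D>t\Big)\le CR\rho(0)\,e^{-\alpha\e^{-1/4}/2}.
\]
The integrand is bounded by $Cr^2$, so it suffices to sum over integer times. This shows that $P_\mu(\mathcal A_\alpha)\le\n\rho(0)$, and Proposition \ref{prp:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brox}]
The claims about the existence of the phase and the size of $v$ follow from Proposition \ref{prp:stab}. That result also allows us to replace $R^{-1}\G(t_\e t)$ by
\[
X_\e(t)=R^{-1}\G(2t_*+t_\e t).
\]
Let $\tau$ be the first time $t$ at which $u(2t_*+t_\e t)\notin D$. With probability tending to one, $\tau\le T$ can only occur through $|X_\e(\tau)|=\lambda$.

By the Dambis--Dubins--Schwarz theorem, the martingale part of $R^{-1}s_\e(RX_\e)$, stopped at $\tau$, has the form $B(a_\e(t))$. Here $B$ is a Brownian motion on a possibly enlarged probability space and $a_\e$ is the quadratic variation. Combining \eqref{eq:beta}, \eqref{eq:scale}, \eqref{eq:ito} and Lemma \ref{lem:drift}, we find
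\[
s_w(X_\e(t))=B(a_\e(t))+o(1),\qquad
a_\e'(t)=\frac{2\e t_\e}{R^2}\,s'_\e(\G)^2\nrm{\nabla\G}^2=(1+o(1))\,e^{2w(X_\e(t))}.
\]
The errors tend to zero in probability, uniformly for $t\le T\wedge\tau$.

Construct $T_w$ and $X^w$ from this $B$ as in \eqref{eq:brox}. The continuity of $w$ gives $\frac{d}{dt}T_w(a_\e(t))=1+o(1)$, and hence
\[
X_\e(t)=X^w\big(t+o(1)\big)+o(1).
\]
The law of the continuous process $X^w$ does not depend on $\e$. It follows that $\sup_{t\le T\wedge\tau}|X_\e-X^w|\to0$ in probability. In particular,
\[
\limsup_{\e\downarrow0}P(\tau\le T)\le P\Big(\sup_{t\le T}|X^w(t)|\ge\lambda-1\Big).
\]
The theorem follows by letting $\lambda\to\infty$.
\end{proof}

\section{Localization of the wall}\label{sec:sinai}

We now assume that $h/\Lambda\to\infty$ and write $t=e^h$. Powers of $\e$ and the factor $e^H$ in Proposition \ref{prp:transfer} are then of size $e^{o(h)}$. As before, we fix $w$ and consider environments in $\mathcal G_\e$. By Proposition \ref{prp:gibbs}(iii),
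\begin{equation}\label{eq:rho}
\rho(x)=\rho(0)\,e^{-h\,w(x/R)+o(h)}
\end{equation}
uniformly for $x/R$ in bounded sets.

By reflection we may assume that $b<0$. Almost surely, $b$ is the unique minimizer of $w$ on $[p_-,p_+]$, and $p_+$ is the unique maximizer on $[b,p_+]$. There is no further $1$-extremum between $b$ and $p_+$, and the height differences between neighboring $1$-extrema are strictly larger than one \cite{NP}. We can hence pick $\alpha=\alpha(w)>0$ with
\begin{equation}\label{eq:valley}
\max_{b\le y\le x\le p_+}\big[w(y)-w(x)\big]\le1-2\alpha,\qquad
\max_{[b,0]}w\le w(p_+)-4\alpha,\qquad
w(p_\pm)\ge w(b)+1+2\alpha .
\end{equation}
The main step is to show that the wall reaches the bottom of the valley.

\begin{prop}\label{prp:hit}
Take $u(0)=\Phi$ and let $\sigma$ be the first time at which $\G=bR$. Then with probability tending to one we have $\sigma\le t/2+2t_*$ and $u(\sigma)\in\T_0$.
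\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sinai}]
The claims about the existence of the phase and the size of $v$ again follow from Proposition \ref{prp:stab}. Fix $\theta>0$. By Proposition \ref{prp:hit} and the strong Markov property, it suffices to show that
\[
P_{u_0}\big(|\G(2t_*+s)/R-b|>\theta\big)\to0,
\]
uniformly for $0\le s\le t$ and for $u_0\in\T$ with phase $bR$.

Let $\mathcal A_1$ be the set of paths that spend at least one unit of time in $Q_{p_-R}\cup Q_{p_+R}$ during $[0,t+1]$. Let $\mathcal A_2$ be the set of paths for which $u(s)\in\T$ and $\G(s)/R$ lies in $[p_-,p_+]\setminus[b-\theta,b+\theta]$. Stationarity, \eqref{eq:rho} and \eqref{eq:valley} give
\[
P_\mu(\mathcal A_1)\le(t+1)\,\mu(Q_{p_-R}\cup Q_{p_+R})\le\rho(bR)e^{-\alpha h},\qquad
P_\mu(\mathcal A_2)\le\rho(bR)e^{-c(\theta)h}
\]
for some $c(\theta)>0$. By Proposition \ref{prp:transfer}, the path $u(2t_*+\cdot)$ avoids both sets with $P_{u_0}$-probability tending to one.

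By Proposition \ref{prp:stab}, outside an event of negligible probability a wall that reaches $p_\pm R$ stays in $Q_{p_\pm R}$ for at least one unit of time. Avoiding $\mathcal A_1$ hence confines $\G/R$ to $(p_-,p_+)$. Avoiding $\mathcal A_2$ then gives the claim.
\end{proof}

\subsection{A Hardy inequality}

In order to prove Proposition \ref{prp:hit}, we kill the process outside
\[
D=\{u\in\T_0:bR<\G<p_+R+1\}.
\]

\begin{lem}\label{lem:hardy}
For every interval $I\subset[bR,p_+R+1]$ and every $g\in\mathcal F_D$ we have
\[
\int_{\{\G\in I\}}g^2d\mu\le C\Big(1+\e^{-2}\int_I\int_{bR}^x\frac{\rho(x)}{\rho(y)}\,dy\,dx\Big)\E(g).
\]
\end{lem}
\begin{proof}
We write
\[
\bar g(x)=\mathbf E_xg,\qquad
\omega(x)=\e\,\mathbf E_x\nrm{\nabla g}^2,\qquad
\psi(x)=\frac{1}{A(x)}\int g\,\nrm{\nabla\G}^2d\mu_x .
\]
Then $\int\omega\rho\,dx\le\E(g)$. Items (i) and (ii) of Proposition \ref{prp:gibbs} give $\Var_x(g)\le C\omega$ and $\psi=(1+O(\n))\bar g+O(\sqrt\omega)$. In particular,
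\begin{equation}\label{eq:gbar}
|\bar g|\le C\big(|\psi|+\sqrt\omega\big),\qquad \mathbf E_xg^2\le C(\psi^2+\omega).
\end{equation}

Approximate $g$ by smooth cylindrical functions $g_j$ and apply \eqref{eq:ibp} to $\chi g_j$. We have $\chi g=g$ and $g\,\partial_*\chi=0$. In the limit we therefore find that $\psi$ is absolutely continuous, with
\[
\e A\psi'=\int\big(\e\chi\,\partial_*g+\tilde\beta g\big)\,d\mu_x .
\]
Since $|\mathbf E_x[\tilde\beta g]|\le Cr^2\sqrt\omega+\n|\bar g|$, this implies
\[
|\psi'|\le C\e^{-1}\sqrt\omega+\n|\psi| .
\]
The function $\psi$ vanishes to the left of $bR$. Gronwall's lemma and Cauchy--Schwarz yield
\[
\psi(x)^2\le C\e^{-2}\Big(\int_{bR}^x\sqrt\omega\,dy\Big)^2\le C\e^{-2}\E(g)\int_{bR}^x\frac{dy}{\rho(y)} .
\]
It remains to insert this into \eqref{eq:gbar} and integrate against $\rho(x)dx$ over $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:hit}]
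We first apply Lemma \ref{lem:hardy} to the full interval. By \eqref{eq:rho} and the first bound in \eqref{eq:valley}, we obtain $\int g^2d\mu\le e^{(1-\alpha)h}\E(g)$ on $\mathcal F_D$. Using \eqref{eq:fk} with $G=0$, we find
\begin{equation}\label{eq:exit}
P_\mu(\tau_D>t/2)\le\mu(D)\exp\big(-\tfrac12e^{\alpha h}\big)\le\rho(0)e^{-\alpha h}.
\end{equation}

Next, we apply the lemma to the intervals of radius one around $0$ and $p_+R$. Since $w(0)=0$ and $p_+$ maximizes $w$ on $[b,p_+]$, the sets $U_1=Q_0$ and $U_2=Q_{p_+R}$ satisfy the condition for \eqref{eq:green} with
\[
K_1=\exp\Big(h\max_{[b,0]}w+o(h)\Big),\qquad K_2=e^{o(h)}.
\]
In addition, $\mu(U_1)\le\rho(0)e^{o(h)}$ and $\mu(U_2)\le\rho(0)e^{-h\,w(p_+)+o(h)}$. The second bound in \eqref{eq:valley} now gives
\begin{equation}\label{eq:top}
P_\mu\Big(u(0)\in Q_0,\ \int_0^{\tau_D}\mathbf 1_{U_2}(u)\,ds\ge1\Big)\le\rho(0)e^{-\alpha h}.
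\end{equation}

Proposition \ref{prp:transfer} turns \eqref{eq:exit} and \eqref{eq:top} into statements about the solution with $u(0)=\Phi$. With probability tending to one, the path $u(2t_*+\cdot)$ starts in $Q_0$, leaves $D$ by time $t/2$, and spends less than one unit of time in $U_2$ before it does so.

We may also assume that the conclusions of Proposition \ref{prp:stab} hold. The path then remains in $\T_0$. It cannot exit at $\G=p_+R+1$, since it would have spent the preceding unit of time in $U_2$. The exit therefore takes place at $\G=bR$.
\end{proof}

\end{document}
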